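# Small Models for Boolean Separation Logic via Local Exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the small-model property of boolean separation logic with singly-linked, doubly-linked and nested lists. The proof of Dacík, Rogalewicz, Vojnar and Zuleger rests on a unique decomposition of heaps into chunks. We use instead one exchange lemma, four local rules and a count. The argument also shows that the published bound is false as stated: a formula with five doubly-linked variables needs nine locations where the bound allows eight. We prove the published bound for every formula that has a model without a doubly-linked lasso. For arbitrary formulae, we prove it with the weight 3/2 of a doubly-linked variable raised to 8/5. The resulting bound is attained for all numbers of variables of the three sorts.

## 1 Introduction

Separation logic (SL) [9] describes linked data structures by splitting the heap into disjoint parts. One way of deciding a fragment of SL is to bound the size of its models and pass the bounded problem to an SMT solver. Such a procedure is complete only if the bound is right, and it benefits from the bound being small.

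Dacík, Rogalewicz, Vojnar and Zuleger [4] take this approach to *boolean separation logic* (BSL). In BSL, separating conjunction, conjunction, disjunction and guarded negation may be nested freely over three kinds of lists. Let a formula have $k_{\mathbb S}$, $k_{\mathbb D}$ and $k_{\mathbb N}$ variables for singly-linked, doubly-linked and nested lists, respectively. The small-model theorem on which their procedure is built [4, Thm. 2] states that, if the formula is satisfiable, it has a model with at most

$$1+2k_{\mathbb S}+2k_{\mathbb N}+\lfloor 3k_{\mathbb D}/2\rfloor \tag{1}$$

locations.

In this paper, we prove the small-model property by a more direct argument. We do not prove (1) for all formulae, because it does not hold for all of them. The obstacle is a doubly-linked list whose last cell points back into the list.

**Contributions.** We prove the bound

$$1+2k_{\mathbb S}+2k_{\mathbb N}+\lfloor 8k_{\mathbb D}/5\rfloor \tag{2}$$

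for all satisfiable formulae, and we show that it cannot be lowered for any values of $k_{\mathbb S},k_{\mathbb D},k_{\mathbb N}$. The two bounds coincide when $k_{\mathbb D}\le 4$. The same proof gives (1) itself whenever the formula has a model without such a back pointer. We also derive a correct translation to SMT.

The proof in [4] classifies the indecomposable heaps, studies their split points, argues that the decomposition into chunks is unique, and then treats the reduction as a homomorphism. Our proof needs none of these steps. It allows a heap to have many decompositions and only replaces pieces that none of them cuts. The logical connectives are handled once, in an induction that does not mention lists.

**Related work.** Small-model arguments for SL go back to [3]. Collapsing a long list to two cells appears in [1], and a doubly-linked counterpart in [7]. Our first rule is a form of the smoothing of unlabelled vertices used in [5]. Lemma 1 is close to the observation of [8] that dangling locations and join points of positive models are labelled by variables. Combining small models with an SMT encoding comes from [6].

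The closest work is [4]. We take from it the logic, the shapes of the shortest lists, the idea of weighting variables, and the design of the encoding. An extension of [4] to user-defined predicates is announced in [2] as being in preparation, and we have not seen it. None of our proofs relies on a cited result.

## 2 Preliminaries

**Partial functions.** The union of two partial functions with disjoint domains is written $f\uplus g$. The restriction of $f$ to a set $F$ is written $f|_F$.

**Pointers.** A *heap* $h$ is a finite partial function from locations to records. The elements of its domain are its *cells*. A cell has sort $\mathbb S$, $\mathbb D$ or $\mathbb N$ if its record has the fields $\{\mathsf n\}$, $\{\mathsf n,\mathsf p\}$ or $\{\mathsf n,\mathsf t\}$, respectively. Each field holds a location, and $\mathsf f(a)$ denotes the content of the field $\mathsf f$ of the cell $a$.

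**Lists.** An *$S$-list from $a_1$ to $a_{k+1}$* is a sequence $a_1,\dots,a_k$ of $k\ge0$ cells of sort $S$ such that $a_1,\dots,a_{k+1}$ are pairwise distinct and $\mathsf f(a_i)=a_{i+1}$ for $1\le i\le k$. Here $\mathsf f=\mathsf t$ if $S=\mathbb N$, and $\mathsf f=\mathsf n$ otherwise. The location $a_{k+1}$ is the *sink* of the list and is not a part of it.

## 3 Separation Logic

**Syntax.** Every variable has one of the sorts $\mathbb S,\mathbb D,\mathbb N$, except for $\mathsf{nil}$, which may stand in any position. The *atoms* are:

- the (dis)equalities $x=y$ and $x\ne y$;
- the points-to atoms $x^{\mathbb S}\mapsto y$, $\;x^{\mathbb D}\mapsto\langle y,z\rangle$ (fields $\mathsf n,\mathsf p$) and $x^{\mathbb N}\mapsto\langle y,z\rangle$ (fields $\mathsf n,\mathsf t$);
- $\mathsf{sls}(x,y)$ over $\mathbb S$-variables, $\mathsf{dls}(x,y,x',y')$ over $\mathbb D$-variables, and $\mathsf{nls}(x^{\mathbb N},y^{\mathbb N},z^{\mathbb S})$.

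Formulae are built from atoms by the binary connectives $*$, $\land$, $\lor$ and $\land\neg$. The set $\mathsf{vars}(\varphi)$ consists of $\mathsf{nil}$ and the variables of $\varphi$. The number of its variables of sort $S$ is $k_S$, with $\mathsf{nil}$ not counted.

**Memory model.** A *stack* $s$ maps finitely many variables to locations. A *model* is a pair $(s,h)$ in which $s(\mathsf{nil})$ is not a cell. Its *locations* are the values of $s$, the cells of $h$, and the contents of their fields.

As in the encoding of [4], a variable that denotes a cell has the sort of that cell. Our upper bound uses this convention only in its last step. Without it, the same proof gives weight 2 to every variable, so the case $k_{\mathbb D}=0$ does not depend on it. Neither does the counterexample.

**Semantics.** We identify variables with their values and write $h\models\varphi$ when $s$ is fixed. A (dis)equality holds if it is true and $h$ is empty. A points-to atom holds if $h$ consists exactly of the described cell. The connectives $\land,\lor,\land\neg$ are classical. We have $h\models\psi_1*\psi_2$ if $h=h_1\uplus h_2$ with $h_i\models\psi_i$ for $i=1,2$.

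The list predicates have the recursive definitions of [4, Fig. 1]:

$$\begin{aligned}
\mathsf{sls}(x,y)&\equiv x=y\ \lor\ \exists a.\ x\ne y*x\mapsto a*\mathsf{sls}(a,y),\\
\mathsf{dls}(x,y,x',y')&\equiv (x=y*x'=y')\ \lor\ \exists a.\ x\ne y*x'\ne y'*x\mapsto\langle a,y'\rangle*\mathsf{dls}(a,y,x',x),\\
\mathsf{nls}(x,y,z)&\equiv x=y\ \lor\ \exists a,b.\ x\ne y*x\mapsto\langle a,b\rangle*\mathsf{sls}(a,z)*\mathsf{nls}(b,y,z).
\end{aligned}$$

Unfolding them gives the descriptions that we use from now on.

- $h\models\mathsf{sls}(x,y)$ iff $h$ is an $\mathbb S$-list from $x$ to $y$.
- $h\models\mathsf{dls}(x,y,x',y')$ iff $h$ is a $\mathbb D$-list $a_1,\dots,a_k$ from $x$ to $y$ such that, with $a_0=y'$, we have $\mathsf p(a_i)=a_{i-1}$ for $1\le i\le k$, $a_k=x'$, and $x'\ne y'$ if $k\ge1$.
- $h\models\mathsf{nls}(x,y,z)$ iff $h$ is the disjoint union of an $\mathbb N$-list from $x$ to $y$ and, for each cell $a$ of that list, an $\mathbb S$-list from $\mathsf n(a)$ to $z$. We call these the *inner lists*, and $z$ the *inner sink*.

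The informal description of $\mathsf{dls}$ in [4], and its encoding there, further require that $y'$ is not in the list. Appendix C covers this variant.

## 4 Small-Model Property

This section states the steps of the argument. Their proofs are in Appendix A.

Fix a finite set $X\ni\mathsf{nil}$ of variables and a stack $s$ with domain $X$. All formulae in this section are over $X$. A location is *named* if it is a value of $s$, and *anonymous* otherwise. A *tile* is a non-empty heap that satisfies an atom. A *tiling* of $h$ is a partition of $h$ into tiles.

For $\mathbb D$-cells, we write $a\rightleftarrows b$ if $\mathsf n(a)=b$ and $\mathsf p(b)=a$. We then call $a$ and $b$ *neighbours*.

**Lemma 1 (Tilings).**

1. *A heap that satisfies some formula has a tiling.*
2. *In every tiling, if a field of $a$ holds an anonymous location $b$, then $b$ is a cell of the tile of $a$.*
3. *In a heap with a tiling, each anonymous cell $b$ is the target of exactly one $\mathsf n$- or $\mathsf t$-pointer. We call its source the* parent *of $b$. If $b$ is a $\mathbb D$-cell, then $\mathsf p(b),b,\mathsf n(b)$ are consecutive cells of a tile.*

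The next lemma is the only one that reasons about both directions of the connectives. It says that a piece which no tiling cuts may be replaced by another such piece, provided that no tile notices.

**Lemma 2 (Exchange).** *Let $h=g\uplus B$ and $h'=g\uplus B'$, where $B$ and $B'$ are non-empty. Assume the following condition, and also its converse, in which $h,B$ and $h',B'$ swap roles.*

> **(E)** *Every tiling of $h$ has a tile of the form $g_0\uplus B$, and $g_0\uplus B'$ satisfies every atom that this tile satisfies.*

*Then $h$ and $h'$ satisfy the same formulae.*

**Knots and walks.** The relation $\rightleftarrows$ is a partial injection, so it partitions the $\mathbb D$-cells into paths and cycles. We call these *chains*. If a chain is a path with last cell $e$ and $\mathsf n(e)$ lies in the chain, we call $\mathsf n(e)$ a *knot*. A chain has at most one knot.

The *walk* $W(a)$ of an $\mathbb N$-cell $a$ is the sequence $\mathsf n(a),\mathsf n(\mathsf n(a)),\dots$, which is continued as long as its current entry is an $\mathbb S$-cell. An inner list of $a$ with sink $z$ is the part of $W(a)$ before the first occurrence of $z$.

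**Definition 1 (Reduction).** The following rules apply to a heap that has a tiling.

- **(R1)** Let $a,b$ be anonymous $\mathbb S$-cells with $\mathsf n(a)=b$. Set $\mathsf n(a):=\mathsf n(b)$ and delete $b$.
- **(R2)** Let $a\rightleftarrows b\rightleftarrows c$ be distinct cells, at most one of them named, such that $b$ is not a knot. Set $\mathsf n(a):=c$ and $\mathsf p(c):=a$, and delete $b$.
- **(R3)** Let $a,b,c$ be $\mathbb N$-cells such that $b=\mathsf t(a)$ and $c=\mathsf t(b)$ are anonymous. Let $z$ be the inner sink of their tile in some tiling. Set $\mathsf n(a):=z$, $\mathsf n(b):=z$ and $\mathsf t(b):=\mathsf t(c)$. Delete $c$ and the three inner lists.
- **(R4)** Let $a,b$ be $\mathbb N$-cells such that $b=\mathsf t(a)$ is anonymous and at least one of $\mathsf n(a),\mathsf n(b)$ is anonymous. Let $e_a$ be the first entry of $W(a)$ that occurs in $W(b)$, and let $P_a$ consist of the entries before it. Define $e_b$ and $P_b$ symmetrically. Set $\mathsf n(a):=e_a$ and $\mathsf n(b):=e_b$, and delete $P_a$ and $P_b$.

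**Theorem 1.** *Each rule deletes at least one cell, creates no knot, and preserves the truth value of every formula.*

It remains to count the cells of a heap to which no rule applies. Let $m_S$ and $q_S$ be its numbers of named and anonymous cells of sort $S$.

**Lemma 3 (Counting).** *If a heap has a tiling and no rule applies to it, then*

$$q_{\mathbb S}+q_{\mathbb N}\le m_{\mathbb S}+m_{\mathbb N},\qquad q_{\mathbb N}\le m_{\mathbb N},\qquad q_{\mathbb D}\le\tfrac35m_{\mathbb D}.$$

*If the heap has no knot, then $q_{\mathbb D}\le\frac12m_{\mathbb D}$.*

**Theorem 2 (Small-model property).** *Every satisfiable formula has a model with at most $1+2k_{\mathbb S}+2k_{\mathbb N}+\lfloor 8k_{\mathbb D}/5\rfloor$ locations. If it has a model without knots, then it has one with at most $1+2k_{\mathbb S}+2k_{\mathbb N}+\lfloor 3k_{\mathbb D}/2\rfloor$ locations.*

## 5 Optimality of the Bound

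We now show that knots have a real cost. As in [4], doubly-linked lists with at least three cells are described by

$$\mathsf{dls}_{\ge3}(x,y,x',y')\triangleq\big(\mathsf{dls}(x,y,x',y')*x\ne y*x\ne x'\big)\land\neg\big(x\mapsto\langle x',y'\rangle*x'\mapsto\langle y,x\rangle\big).$$

For $\mathbb D$-variables $x,u,y,v,w$, define

$$\begin{aligned}
\alpha\triangleq{}&\big(\mathsf{dls}(x,v,y,\mathsf{nil})*x\ne v*u\ne x*u\ne y\big)\\
&\land\neg\big(x\mapsto\langle u,\mathsf{nil}\rangle*\mathsf{dls}(u,v,y,x)\big)\\
&\land\neg\big(\mathsf{dls}(x,y,u,\mathsf{nil})*y\mapsto\langle v,u\rangle\big),\\[2pt]
\lambda\triangleq{}&\big(\alpha*\mathsf{dls}_{\ge3}(v,u,w,y)\big)\land\neg\,\mathsf{dls}(x,u,w,\mathsf{nil}).
\end{aligned}$$

**Proposition 1.** *The formula $\lambda$ is satisfiable, and each of its models has at least eight cells, hence at least nine locations. The value of (1) for $\lambda$ is eight.*

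*Proof.* Consider the following heap, where each $\circ$ is an anonymous cell:

$$x\rightleftarrows\circ\rightleftarrows u\rightleftarrows\circ\rightleftarrows y\rightleftarrows v\rightleftarrows\circ\rightleftarrows w,\qquad \mathsf p(x)=\mathsf{nil},\quad \mathsf n(w)=u.$$

Its first five cells satisfy $\alpha$, since $\mathsf n(x)$ and $\mathsf p(y)$ are anonymous. The last three satisfy $\mathsf{dls}_{\ge3}(v,u,w,y)$. The atom $\mathsf{dls}(x,u,w,\mathsf{nil})$ is false because its sink is a cell. Thus $\lambda$ holds.

Conversely, any model of $\lambda$ consists of a non-empty list $a_1=x,\dots,a_k=y$ satisfying $\alpha$, followed by a list of at least three cells with sink $u$. If $u$ were not in the first list, the whole heap would satisfy $\mathsf{dls}(x,u,w,\mathsf{nil})$. So $u=a_i$ for some $i$.

The disequalities in $\alpha$ exclude $i=1$ and $i=k$. Its two negations exclude $i=2$ and $i=k-1$. Hence $k\ge5$, and there are at least eight cells. The ninth location is $\mathsf{nil}$, whereas $1+\lfloor 15/2\rfloor=8$. ∎

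The example also locates the gap in [4]. The reduction used there shortens the first five cells to three and thereby deallocates $u$. This makes $\mathsf{dls}(x,u,w,\mathsf{nil})$ true, so the reduction does not preserve $\lambda$.

**Theorem 3 (Optimality).** *For all $k_{\mathbb S},k_{\mathbb D},k_{\mathbb N}\ge0$, there is a satisfiable formula with these numbers of variables that has no model with fewer locations than (2).*

*Proof.* Each of the following formulae is satisfiable and forces the stated number of cells.

| Formula | Variables | Cells, at least |
|---|---|---|
| $(\mathsf{sls}(x,\mathsf{nil})*x\ne\mathsf{nil})\land\neg\,x\mapsto\mathsf{nil}$ | one of sort $\mathbb S$ | 2 |
| $(\mathsf{nls}(x,\mathsf{nil},\mathsf{nil})*x\ne\mathsf{nil})\land\neg\,x\mapsto\langle\mathsf{nil},\mathsf{nil}\rangle$ | one of sort $\mathbb N$ | 2 |
| $\lambda$ | five of sort $\mathbb D$ | 8 |
| $\mathsf{dls}_{\ge3}(x,\mathsf{nil},y,\mathsf{nil})$ | two of sort $\mathbb D$ | 3 |
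| $x\mapsto\langle\mathsf{nil},\mathsf{nil}\rangle$ | one of sort $\mathbb D$ | 1 |

Write $k_{\mathbb D}=5j+r$ with $0\le r\le4$. Take $k_{\mathbb S}$, $k_{\mathbb N}$, $j$, $\lfloor r/2\rfloor$ and $r\bmod2$ copies of the five rows, respectively, over disjoint variables. Join them and $\mathsf{nil}=\mathsf{nil}$ by $*$. A disjoint union of their models satisfies the result.

For $r=0,\dots,4$, the last two rows contribute $0,1,3,4,6$ cells, which is $\lfloor8r/5\rfloor$. Counting also the location $\mathsf{nil}$ gives (2). ∎

## 6 Translation-Based Decision Procedure

The encoding of [4] provides only seven allocatable locations for $\lambda$. Its correctness theorem [4, Thm. 3] therefore needs repair as well. We make no claim about the implemented solver. In this section, as in that encoding, variables of different sorts can be equal only if they equal $\mathsf{nil}$.

**Encoding the memory model.** Let $L$ consist of one location for $\mathsf{nil}$ and of disjoint sets $L_{\mathbb S},L_{\mathbb D},L_{\mathbb N}$ with

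$$|L_{\mathbb S}|=2k_{\mathbb S}+k_{\mathbb N},\qquad |L_{\mathbb D}|=\lfloor8k_{\mathbb D}/5\rfloor,\qquad |L_{\mathbb N}|=2k_{\mathbb N}.$$

The term $k_{\mathbb N}$ in $|L_{\mathbb S}|$ is absent from [4], and Appendix B shows that it cannot be omitted.

The signature has a constant for each variable, arrays $h_{\mathsf n},h_{\mathsf p},h_{\mathsf t}$ over $L$, and a set $D$. The axioms $\mathcal A$ fix the location of $\mathsf{nil}$ and state that $\mathsf{nil}\notin D$ and $x^S\in L_S\cup\{\mathsf{nil}\}$. A model of $\mathcal A$ determines a stack $s$ and a heap $H$ on $L\setminus\{\mathsf{nil}\}$, in which each element of $L_S$ is an $S$-cell whose fields are read from the arrays.

**Translation.** Let $\mathsf{path}_{\mathsf f}(x,y)$ be the term $\{h_{\mathsf f}^j[x]\mid j<i\}$ for the least $i<|L|$ with $h_{\mathsf f}^i[x]=y$, and $\emptyset$ if there is no such $i$. Let $\mathsf{list}^S_{\mathsf f}(x,y)$ state that such an $i$ exists and that $\mathsf{path}_{\mathsf f}(x,y)\subseteq L_S$. Put $P=\mathsf{path}_{\mathsf t}(x,y)$ and $I_\ell=\mathsf{path}_{\mathsf n}(h_{\mathsf n}[\ell],z)$, and define

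$$\begin{aligned}
\mathsf T(x\bowtie y,F)&\triangleq x\bowtie y\land F=\emptyset\qquad\text{for }{\bowtie}\in\{=,\ne\},\\
\mathsf T(x\mapsto\langle \mathsf f_i:y_i\rangle_i,F)&\triangleq F=\{x\}\land\textstyle\bigwedge_i h_{\mathsf f_i}[x]=y_i,\\
\mathsf T(\mathsf{sls}(x,y),F)&\triangleq\mathsf{list}^{\mathbb S}_{\mathsf n}(x,y)\land F=\mathsf{path}_{\mathsf n}(x,y),\\
\mathsf T(\mathsf{dls}(x,y,x',y'),F)&\triangleq\mathsf{list}^{\mathbb D}_{\mathsf n}(x,y)\land F=\mathsf{path}_{\mathsf n}(x,y)\land\text{if }x=y\text{ then }x'=y'\text{ else}\\
&\quad\big(x'\ne y'\land x'\in F\land h_{\mathsf n}[x']=y\land h_{\mathsf p}[x]=y'\\
&\qquad\land\forall\ell\in F\setminus\{x'\}.\ h_{\mathsf p}[h_{\mathsf n}[\ell]]=\ell\big),\\
\mathsf T(\mathsf{nls}(x,y,z),F)&\triangleq\mathsf{list}^{\mathbb N}_{\mathsf t}(x,y)\land F=P\cup\textstyle\bigcup_{\ell\in P}I_\ell\land\big(\forall\ell\in P.\ \mathsf{list}^{\mathbb S}_{\mathsf n}(h_{\mathsf n}[\ell],z)\big)\\
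&\quad\land\forall\ell\ne\ell'\in P.\ I_\ell\cap I_{\ell'}=\emptyset,\\
\mathsf T(\psi_1\bowtie\psi_2,F)&\triangleq\mathsf T(\psi_1,F)\bowtie\mathsf T(\psi_2,F)\qquad\text{for }{\bowtie}\in\{\land,\lor,\land\neg\},\\
\mathsf T(\psi_1*\psi_2,F)&\triangleq\exists F_1,F_2.\ F=F_1\cup F_2\land F_1\cap F_2=\emptyset\land\mathsf T(\psi_1,F_1)\land\mathsf T(\psi_2,F_2).
\end{aligned}$$

Unions and quantifiers over $\ell$ are expanded over $L$, so the result has polynomial size. The clauses for $\mathsf{dls}$ and $\mathsf{nls}$ transcribe Section 3 and differ slightly from those of [4]. We do not treat the optimisations given there.

**Theorem 4 (Translation correctness).** *A formula $\varphi$ is satisfiable iff $\mathcal A\land\mathsf T(\varphi,D)$ is. Every model of the latter yields a model $(s,H|_D)$ of $\varphi$.*

## 7 Conclusions and Future Work

The small-model property of BSL follows from four local exchanges, without any canonical decomposition of the heap. The exact weights of the variables are $2$, $8/5$ and $2$, and knots are the only reason why $3/2$ does not suffice. Lemma 2 does not depend on the choice of atoms, so it may also be useful for other inductive predicates.

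## A Proof of Small-Model Property

*Proof (Lemma 1).* A model of an atom is empty or a tile. A model of a boolean combination satisfies one of the operands, because negations are guarded. A model of a separating conjunction is a disjoint union of models of the operands. Claim 1 follows by induction.

Every pointer of a tile either targets an argument of its atom, which is named, or is a *link*. A link joins consecutive cells of a list, or an $\mathbb N$-cell to the first cell of its inner list. This gives Claim 2.

The first cell of a tile is named, and every other cell receives exactly one $\mathsf n$- or $\mathsf t$-link. The last cell of a doubly-linked tile is named too. This gives Claim 3. ∎

*Proof (Lemma 2).* We show by induction on $\psi$ that, whenever $g=g_0\uplus g_1$ and $g_1$ has a tiling,

$$g_0\uplus B\models\psi\iff g_0\uplus B'\models\psi.$$

The lemma is the case $g_1=\emptyset$. The boolean connectives are immediate. In the other cases, one direction suffices by symmetry.

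If $g_0\uplus B$ satisfies an atom, then it is a tile. Together with a tiling of $g_1$, it forms a tiling of $h$, and (E) applies.

Let $g_0\uplus B=h_1\uplus h_2$ with $h_i\models\psi_i$. Tilings of $h_1$, $h_2$ and $g_1$ together form a tiling of $h$. By (E), $B$ lies in one of $h_1,h_2$, say $h_1=g_0'\uplus B$. The rest of $g$ is $h_2\uplus g_1$, which has a tiling. The induction hypothesis gives $g_0'\uplus B'\models\psi_1$. Hence $g_0\uplus B'=(g_0'\uplus B')\uplus h_2\models\psi_1*\psi_2$. ∎

*Proof (Theorem 1).* Let a rule turn $h$ into $h'$. Let $B$ consist of the cells that it modifies or deletes, and let $B'$ consist of the modified cells with their new contents. We check (E) and its converse.

By Lemma 1(2), in any tiling of either heap, a pointer to an anonymous location is a link within one tile. Each tile considered below contains an anonymous cell, so it satisfies only list atoms.

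**(R1)** In any tiling of $h$, the cells $a,b$ are consecutive in an $\mathbb S$-list, which is a whole tile or an inner list. Removing $b$ leaves a list with the same start and sink.

Conversely, in a tiling of $h'$, the cell $a$ lies in such a list. We may insert $b$ after it, since $b$ is not a cell of $h'$ and, being anonymous, is not the sink.

**(R2)** Any two of $a,b,c$ include an anonymous cell. So $a,b,c$ are consecutive in one tile in every tiling of $h$, and $a,c$ are consecutive in one tile in every tiling of $h'$. Removing $b$ keeps the first and last cells of the tile, together with its two outer pointers. It therefore preserves every $\mathsf{dls}$ atom.

Inserting $b$ does so as well, unless $b$ is the sink of the tile. In that case, let $e$ be the last cell of the tile. In $h$, we have $b\rightleftarrows c\rightleftarrows\dots\rightleftarrows e$ and $\mathsf n(e)=b$, but $\mathsf p(b)=a\ne e$. Then $e$ ends the chain of $b$, and $b$ is a knot. The rule excludes this.

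**(R3)** In any tiling of $h$, the cells $a,b,c$ are consecutive in one nested tile. Suppose that its inner sink is some $z'\ne z$. All three walks contain both $z$ and $z'$, and two of them meet the same one first. The inner lists along these two walks to the other sink then share a cell, which is impossible. So the inner sink is always $z$. Hence the tile contains $B$, and the replacement preserves its atoms.

Conversely, in a tiling of $h'$, the cells $a,b$ lie in one tile. Its inner sink is $z$, since otherwise both inner lists would contain $z$. We may restore the three inner lists and the cell $c$. None of their cells is in $h'$, and $c$, being anonymous, is not the sink.

**(R4)** In any tiling of $h$, the cells $a,b$ lie in one tile, whose inner sink occurs in both walks. So $e_a$ and $e_b$ exist, and $P_a,P_b$ are initial parts of the two inner lists. Hence the tile contains $B$, and cutting off these parts preserves its atoms.

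Conversely, in a tiling of $h'$, the inner lists of $a$ and $b$ run from $e_a$ and $e_b$ to a common sink $z$ through unchanged cells. Thus $z$ occurs in both of the original walks, and so $z\notin P_a\cup P_b$. Prepending $P_a$ and $P_b$ therefore gives disjoint inner lists to $z$ again.

Lemma 2 now shows that each rule preserves all formulae.

The first three rules visibly delete a cell. In (R4), say that $\mathsf n(a)$ is anonymous. Its only parent is $a$, so it does not occur in $W(b)$, and $P_a\ne\emptyset$.

Finally, only (R2) changes $\mathbb D$-cells. It removes an interior cell from a chain, and it changes neither the last cell of any chain nor the $\mathsf n$-pointer of that cell. So it creates no knot. ∎

*Proof (Lemma 3).* **Sorts $\mathbb S$ and $\mathbb N$.** The parent of an anonymous $\mathbb N$-cell is an $\mathbb N$-cell. It is named, as otherwise it would have a parent too and (R3) would apply.

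The parent of an anonymous $\mathbb S$-cell has sort $\mathbb S$ or $\mathbb N$. It is named, as otherwise (R1) or (R4) would apply.

Only an $\mathbb N$-cell could be the parent of two anonymous cells, and (R4) excludes this. So the parent map is injective, which gives the first two inequalities.

**Sort $\mathbb D$.** Consider a chain with $m$ named and $q$ anonymous cells. An anonymous cell is not a knot, because its only incoming $\mathsf n$-pointer comes from its predecessor in the chain. Since (R2) does not apply, it follows that:

- every anonymous cell has two named neighbours;
- a named cell has at most one anonymous neighbour, unless it is the knot.

Count the pairs of a named and an anonymous neighbour. We obtain $2q\le m$, unless the chain has a knot $u$ with two anonymous neighbours, in which case $2q\le m+1$.

In that case, fix a tiling. The cell $u$ is interior to its tile, whose first and last cells are named. The last cell $e$ of the chain is named by Lemma 1(3). It lies outside the tile, since otherwise its pointer to $u$ would be a link and $e\rightleftarrows u$ would hold. Hence $m\ge4$.

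If $2q=m+1$, then $m$ is odd, so $m\ge5$ and $q=(m+1)/2\le3m/5$. Summing over all chains proves the remaining claims. ∎

*Proof (Theorem 2).* Take a model of $\varphi$, restrict its stack to $X=\mathsf{vars}(\varphi)$, and apply the rules as long as possible. By Theorem 1 and Lemma 1(1), this ends with a model of $\varphi$, which has no knot if the original had none.

By Lemma 1(2), each of its locations is named or is an anonymous cell. At most $1+k_{\mathbb S}+k_{\mathbb D}+k_{\mathbb N}$ locations are named. Since $m_S\le k_S$, Lemma 3 bounds the number of anonymous cells by $k_{\mathbb S}+k_{\mathbb N}+\lfloor3k_{\mathbb D}/5\rfloor$. Without knots, the last term becomes $\lfloor k_{\mathbb D}/2\rfloor$. ∎

## B Translation Correctness

*Proof (Theorem 4).* Fix a model of $\mathcal A$. For every $F\subseteq L\setminus\{\mathsf{nil}\}$, we claim that $\mathsf T(\psi,F)$ holds iff $(s,H|_F)\models\psi$.

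The iterates of an array up to the first occurrence of $y$ are pairwise distinct. So $\mathsf{list}^S_{\mathsf f}(x,y)$ says that $H$ contains an $S$-list from $x$ to $y$, and $\mathsf{path}_{\mathsf f}(x,y)$ is then its set of cells. Each clause of $\mathsf T$ thus restates the corresponding clause of Section 3, and the claim follows by induction. Taking $F=D$ gives soundness.

Conversely, let $\varphi$ be satisfiable, and take the model from the proof of Theorem 2. Apart from $\mathsf{nil}$, it has at most $k_S+q_S$ locations of sort $S$, and $k_S+q_S\le|L_S|$ by Lemma 3. Rename these locations into $L_S$, let $D$ be the set of cells, and fill the unused array entries arbitrarily. Then $\mathcal A$ holds, and so does $\mathsf T(\varphi,D)$ by the claim. ∎

To see that $2k_{\mathbb S}$ locations of sort $\mathbb S$ do not suffice, consider $\mathsf{nls}(x,\mathsf{nil},\mathsf{nil})\land(\nu*\sigma)$, where

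$$\nu\triangleq(\mathsf{nls}(x,\mathsf{nil},u)*x\ne\mathsf{nil})\land\neg\,x\mapsto\langle u,\mathsf{nil}\rangle,\qquad \sigma\triangleq(\mathsf{sls}(u,\mathsf{nil})*u\ne\mathsf{nil})\land\neg\,u\mapsto\mathsf{nil}.$$

A single $\mathbb N$-cell with the inner list $\circ,u,\circ$ satisfies it. No model has two $\mathbb N$-cells, since their inner lists to $\mathsf{nil}$ would share $u$. So $\nu$ forces one $\mathbb S$-cell and $\sigma$ forces two more, although $k_{\mathbb S}=1$.

## C The Stricter Doubly-Linked Predicate

Suppose that $\mathsf{dls}(x,y,x',y')$ also requires $y'$ to lie outside the list. Proposition 1 and Theorem 3 then hold with the same proofs, so (1) fails under this reading too. Theorem 2 holds with $5/3$ in place of $8/5$, for the following reason.

If a chain is a path with first cell $f$ and $\mathsf p(f)$ lies in the chain, call $\mathsf p(f)$ a knot as well. In (R2), the inserted cell must now also differ from $y'$. This follows from the mirror image of the argument for the sink. Anonymous cells are still not knots, since the only $\mathsf p$-pointer to such a cell comes from its successor.

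In Lemma 3, a chain now has $j\le2$ knots with two anonymous neighbours, and $2q\le m+j$. Moreover, $m\ge3j$. Indeed, the tile of each such knot has at least three named cells. If two such knots share a tile, then that tile has at least four named cells, and the two named ends of the chain lie outside it. Hence $q\le2m/3$. We do not claim that $5/3$ is optimal for this variant.
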